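# Three lattices and the modular isomorphism problem for 2-generated groups with cyclic derived subgroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be odd and let $G$ be a 2-generated finite $p$-group with cyclic derived subgroup. García-Lucas and del Río proved that $\mathbb F_pG$ determines $G/\gamma_3(G)^p$ and $G/(G')^{p^3}$. We give a short proof that uses neither the classification of these groups nor any previously solved case of the modular isomorphism problem. The proof also shows that $\mathbb F_pG$ determines $G$ whenever $\gamma_3(G)=(G')^p$. The same tools recover their technical theorem on the classifying invariants and separate the groups of order $p^{12}$ that they left open.

## 1. Introduction

Throughout, $p$ is an odd prime, $k=\mathbb F_p$, $G$ is a 2-generated finite $p$-group with cyclic derived subgroup, $H$ is a group, and $\varphi\colon kG\to kH$ is an algebra isomorphism. The modular isomorphism problem asks whether $G\cong H$.

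The answer is yes if $G$ is abelian [D], metacyclic [Ba, S2], or of class two [BR]. For $p=2$ there are counterexamples in this class [GMR]. The groups were classified by a list of numerical invariants in [BGR], and $kG$ determines all but the last two of these [GRS]. The strongest results I know for this class are those of García-Lucas and del Río [GR]. Their main theorem is the following.

**Theorem A** ([GR]). *We have $G/\gamma_3(G)^p\cong H/\gamma_3(H)^p$ and $G/(G')^{p^3}\cong H/(H')^{p^3}$.*

Their proof, the only one I know, depends on the classification, on [GRS], and on the metacyclic and class two cases. It also uses Jennings bases, an extension of a theorem of Usefi, and a case analysis of the invariants. We use none of these. We deduce Theorem A from a stronger statement.

**Theorem 1.** *If $\gamma_3(G)^p=1$ or $\gamma_3(G)=(G')^p$, then $G\cong H$.*

The first alternative is equivalent to the first half of Theorem A. The second is new, and it puts no bound on $|G'|$ or on the nilpotency class.

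Sections 2–5 contain the whole proof. The isomorphism $\varphi$ gives an automorphism of $k[[\xi,\eta]]$ that respects certain lattices in $\mathbb Z_p^2$. The new ingredient is Lemma 3: on any three such lattices, this automorphism agrees to first order with a single linear map. That linear map selects generators of $H$. The centre of the group algebra then shows that, after normalization, they satisfy the relations of $G$.

Two supplements follow, which the proof of Theorem A does not need. Section 6 reproves the technical Theorem B of [GR]. Section 7 settles the groups of order $p^{12}$ left open there. We do not solve the problem for the whole class.

**Credit.** The central element $z$ below, the observation on class sums, and the idea of comparing scalars on one-dimensional sections come from [GRS, GR]. The decomposition of the centre is classical (see [S1]), as is the use of powers modulo commutators (see [K]). Lifting isomorphisms to free algebras goes back to Röhl [R]. The closure properties in Section 4 are a form of the Transfer Lemma of [GRS]. The lattice $N$ in Lemma 3 is the median of three vertices in the tree of lattices [Se].

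**Notation and standard facts.** We write $[g,h]=g^{-1}h^{-1}gh$ and $Z=Z(G)$. Let $I=I(G)$ be the augmentation ideal and put $J=I(G')kG$. A star marks the corresponding object for $H$. Besides the Hall–Petrescu formula [H, III.9.4], we use two textbook facts.

* **(S1)** For $N\trianglelefteq G$, the map $n\mapsto n-1$ induces $N/N^pN'\cong I(N)/I(N)^2\cong I(N)kG/I(N)I$.
* **(S2)** The span $[kG,kG]$ of all $uv-vu$ consists of the elements whose coefficients sum to zero on each conjugacy class. Modulo this subspace, $u\mapsto u^{p^n}$ is additive [P, §2.3].

Since $I$ is the radical and $J$ is the ideal generated by $[kG,kG]$, we have $\varphi(I)=I_*$ and $\varphi(J)=J_*$. By (S1) and a dimension count, $H$ is a 2-generated $p$-group and $H'$ is cyclic of order $|G'|$.

If $G$ is abelian, then so is $H$. The space of $p^n$-th powers in $kG$ then has dimension $|G^{p^n}|$ for every $n$, so $G\cong H$. From now on $G$ is non-abelian.

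## 2. The groups

Put
$$|G'|=p^m,\qquad |G':\gamma_3(G)|=p^s,\qquad o=m-s .$$
Thus $s\ge1$ and $|\gamma_3(G)|=p^o$.

For $r\equiv1\pmod p$, the sum $(n)_r=1+r+\dots+r^{n-1}$ has the same $p$-adic valuation as $n$. Hence $n\mapsto(n)_r$ permutes the residues modulo $p^m$. If $h\in G$ acts on $G'$ as the $r$-th power map, then $[g,h^n]=[g,h]^{(n)_r}$. Therefore
$$\langle[g,h^n]\rangle=\langle[g,h]^n\rangle. \tag{1}$$
In particular, $p^m$-th powers are central. For $2\le i\le p^m$ we have $\gamma_i(G)\le(G')^{p^{i-2}}$ and $v_p\binom{p^m}{i}=m-v_p(i)\ge m-(i-2)$. By the Hall–Petrescu formula,
$$\theta\colon G\to Z,\qquad g\mapsto g^{p^m},$$
is a homomorphism. It is trivial on $G'$.

A **frame** of $G$ is a triple $(x,y,a)$ such that
$$G=\langle x,y\rangle,\qquad G'=\langle a\rangle,\qquad [a,y]=1,\qquad z:=y^{p^s}a^{-1}\in Z .$$
If $[y,x]=a^e$, the last condition is equivalent to $a^x=a^{1+ep^s}$.

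Since $\operatorname{Aut}(G')$ is cyclic, $G$ has generators $x,y$ with $y$ centralizing $G'$. Every such pair extends to a frame. Indeed, $x$ acts on $G'$ as a power $1+ep^s$ with $p\nmid e$, and we define $a$ by $a^e=[y,x]$.

Fix a frame, and put $X=x^{p^m}$ and $w=a^{p^o}$. Commuting with $y$ and then with $x$ shows that $x^iy^ja^l$ is central exactly when $p^m\mid i$ and $p^m\mid j+lp^s$. Hence
$$Z=\langle X,z,w\rangle,\qquad Z\cap G'=\langle w\rangle,\qquad \theta(x)=X,\qquad\theta(y)=z^{p^o}w. \tag{2}$$

Let $E=\mathbb Z_p^2$. A **lattice** is a submodule of finite index in $E$. Map $E$ onto $G/G'$ by $(i,j)\mapsto x^iy^jG'$, and define three lattices:

* $\Lambda$ is the kernel of this map;
* $L=p^m\mathbb Z_p\times p^s\mathbb Z_p$ is the preimage of $ZG'/G'$;
* $K$ is the kernel of the composite $E\to G/G'\xrightarrow{\theta}Z$.

Define $f\colon\Lambda\to\mathbb Z/p^m$ by $x^iy^j=a^{f(i,j)}$. Since $\Lambda\subseteq L$, the element $x^i$ here is central, so $f$ is a homomorphism. If $x^iy^j=1$, then $y^j$ is also central and $p^m\mid j$. Thus $\ker f=p^mK$. For $v=(p^mi,p^sj)\in\Lambda$ we have
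$$X^iz^j=a^{f(v)-j}\in\langle w\rangle,\qquad\text{so}\qquad f(v)\equiv j\pmod{p^o}. \tag{3}$$

Call $G$ **degenerate** if $L=\Lambda+p^mE$.

**Lemma 1.**

(a) *If $G$ and $H$ have frames with the same $m,s,\Lambda$, and $f_*=\lambda f$ for a unit $\lambda\equiv1\pmod{p^o}$, then $G\cong H$.*

(b) *If $G$ is not degenerate, then $o\ge1$, $\Lambda\subseteq p^m\mathbb Z_p\times p^{s+1}\mathbb Z_p$, and $a-1\notin I^3$.*

*Proof.* (a) Since $a_*^{\lambda-1}$ is central, we may replace $a_*$ by $a_*^\lambda$ and assume $f_*=f$.

For $p\nmid n$, the triple $(x^n,y^n,a^n)$ is a frame with the same $\Lambda$ and $f$. In it, $e$ is replaced by $e\cdot(n)_r$, where $r=1+ep^s$. So we may assume $e=1$ in both groups. Both then satisfy
$$a^{p^m}=[a,y]=1,\quad [y,x]=a,\quad a^x=a^{1+p^s},\quad x^iy^j=a^{f(i,j)}\ \text{ for }(i,j)\in\Lambda\cap\mathbb Z^2 .$$
These relations define a group of order at most $p^m|E:\Lambda|=|G|=|H|$. Hence they present both groups.

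(b) The group $L/p^mE$ is cyclic of order $p^o$, and the image of $\Lambda$ is a proper subgroup. This gives the first two claims. By (3), all values of $f$ are divisible by $p$. So the presentation above maps $G$ onto the group of unitriangular $3\times3$ matrices over $k$, which has exponent $p$. This representation kills $I^3$ but not $a-1$. ∎

## 3. The centre

Fix frames of $G$ and $H$, and extend $\theta$ linearly to an algebra homomorphism $kG\to kZ$.

**Lemma 2.** *There is an algebra isomorphism $\psi\colon kZ\to kZ_*$ such that $\psi\theta=\theta_*\varphi$ and $\psi(u)\equiv\varphi(u)\pmod{J_*^{\,p^{m-1}+1}}$ for all $u\in kZ$.*

*Proof.* Write $Z(kG)=kZ\oplus\mathfrak n$, where $\mathfrak n$ is spanned by the class sums of non-central elements. By (S2), $\mathfrak n=Z(kG)\cap[kG,kG]$. This is an ideal of $Z(kG)$, and $\varphi(\mathfrak n)=\mathfrak n_*$. So $\varphi$ induces an isomorphism $\psi$ with $\psi(u)\equiv\varphi(u)\pmod{\mathfrak n_*}$.

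By (S2), $\theta(u)\equiv u^{p^m}$ modulo $[kG,kG]$ for all $u\in kG$. Hence $\psi\theta(u)-\theta_*\varphi(u)\in kZ_*\cap[kH,kH]=0$.

Let $g\notin Z$. By (1), some commutator $[g,h]$ generates the central subgroup $\langle a^{p^{m-1}}\rangle$. So the class of $g$ is a union of cosets of this subgroup, and its sum is divisible by $(a^{p^{m-1}}-1)^{p-1}$. As $p>2$, we get $\mathfrak n\subseteq J^{p^{m-1}+1}$. The same holds for $H$. ∎

The space $J/JI$ is one-dimensional. Hence $IJ\subseteq JI$, and there is $\delta\in k^\times$ with
$$\varphi(a-1)\equiv\delta(a_*-1)\pmod{J_*I_*}.$$
For $0\le n<m$ put $Q_n=J_*^{p^n}I_*=(a_*^{p^n}-1)I_*$. By Lemma 2, $\psi$ and $\varphi$ agree on $kZ$ modulo $Q_n$. Taking $p^n$-th powers in the last congruence gives $\varphi(a^{p^n}-1)\equiv\delta(a_*^{p^n}-1)\pmod{Q_n}$. By (S1), for $l$ and $l'$ divisible by $p^n$,
$$\varphi(a^l)\equiv a_*^{l'}\pmod{Q_n}\iff l'\equiv\delta l\pmod{p^{n+1}}. \tag{4}$$

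## 4. Linearizing the isomorphism

Let $R=k[[\xi,\eta]]$, with maximal ideal $\mathfrak m$. It is the completed group algebra of $E$, where $v=(i,j)$ corresponds to $[v]=(1+\xi)^i(1+\eta)^j$. For a lattice $P$, let $\mathfrak a_P$ be the ideal generated by all $[v]-1$ with $v\in P$. After a change of basis of $E$, it has the form $(\xi^{p^b},\eta^{p^c})$. This shows that
$$R/\mathfrak a_P=k[E/P],\qquad P/pP\cong\mathfrak a_P/\mathfrak m\mathfrak a_P\ \text{ via } v\mapsto[v]-1. \tag{5}$$
It also shows that $\mathfrak a_{pP}$ is generated by the $p$-th powers of the elements of $\mathfrak a_P$, and that $\mathfrak a_P=\{u:u^p\in\mathfrak a_{pP}\}$. Clearly $\mathfrak a_{P+P'}=\mathfrak a_P+\mathfrak a_{P'}$.

The map $\varphi$ induces an isomorphism from $k[G/G']=R/\mathfrak a_\Lambda$ to $k[H/H']=R/\mathfrak a_{\Lambda_*}$. Lift it to $\Phi\colon R\to R$ by choosing images of $\xi$ and $\eta$. Both ideals lie in $\mathfrak m^2$, so $\Phi$ is bijective on $\mathfrak m/\mathfrak m^2$ and is an automorphism.

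Call a lattice $P$ **matched** if $\Phi(\mathfrak a_P)=\mathfrak a_{P_*}$ for some lattice $P_*$. By (5), $\Phi$ then induces an isomorphism
$$\Phi_P\colon P/pP\to P_*/pP_* .$$
By the preceding remarks, matching preserves indices, inclusions and sums. Also, $P$ is matched if and only if $pP$ is, and then $(pP)_*=pP_*$. The maps $\Phi_P$ commute with the maps induced by inclusions and by multiplication by $p$.

The lattices $E,\Lambda,L,K$ are matched with $E,\Lambda_*,L_*,K_*$. This is clear for $E$ and $\Lambda$. For the other two it follows from Lemma 2: the ideal $\mathfrak a_L/\mathfrak a_\Lambda$ is generated by the image of $I(Z)$, and $\mathfrak a_K$ is the kernel of $R\to k[G/G']\xrightarrow{\theta}kZ$. Comparing indices gives $s_*=s$, so $L_*=L$. Moreover, $H$ is degenerate exactly when $G$ is.

Say that $g\in\mathrm{GL}_2(\mathbb Q_p)$ **represents $\Phi$ on** a matched lattice $P$ if $gP=P_*$ and $g$ induces $\Phi_P$. The second condition means that
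$$\Phi[v]\equiv[gv]\pmod{\mathfrak m\mathfrak a_{P_*}}\qquad(v\in P). \tag{6}$$
If $g$ represents $\Phi$ on $P$ and on $P'$, it does so on $P+P'$. It represents $\Phi$ on $P$ if and only if it does so on $pP$.

**Lemma 3 (three lattices).** *For any three matched lattices $P_1,P_2,P_3$, some $g$ represents $\Phi$ on all three.*

*Proof.* We may multiply each $P_i$ by a power of $p$. Do so, and choose a lattice $N$ containing all three, so that $\prod_i|N:P_i|$ is as small as possible.

If $P_1\subseteq pN$, then $(pN;P_1,pP_2,pP_3)$ gives a smaller product. If $P_1+P_2$ lies in a sublattice $N_1$ of index $p$ in $N$, then $(N_1;P_1,P_2,pP_3)$ gives a smaller product. By symmetry, no $P_i$ lies in $pN$, and any two of them sum to $N$. In particular, $N$ is matched.

We can therefore choose $e_i\in P_i$ that are pairwise independent modulo $pN$. After multiplying them by units, $e_1+e_2+e_3=0$. We have $P_i=\mathbb Z_pe_i+p^{d_i}N$, where $p^{d_i}=|N:P_i|$.

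Choose $e_i'\in(P_i)_*$ lifting $\Phi_{P_i}(e_i)$. These vectors also lift $\Phi_N(e_i)$. So $e_1',e_2'$ form a basis of $N_*$, and $e_1'+e_2'+e_3'\in pN_*$. Multiplying $e_1'$ and $e_2'$ by suitable elements of $1+p\mathbb Z_p$, we make this sum zero. Then there is a linear map $g$ with $ge_i=e_i'$ for all three $i$.

This map represents $\Phi$ on $N$, hence on $p^{d_i}N$. It therefore maps $P_i$ into $(P_i)_*$ and induces $\Phi_{P_i}$. By Nakayama's lemma, $gP_i=(P_i)_*$. ∎

The next lemma identifies $\delta$, and the one after it compares $f$ with $f_*$.

**Lemma 4.** *If $G$ is not degenerate, then $\Phi_E(0,1)=(0,\delta)$, and in $kZ_*$ we have*
$$\psi(z-1)\equiv\delta(z_*-1)\mod\big(X_*-1,\ w_*-1,\ (z_*-1)^2\big). \tag{7}$$

*Proof.* By (2), the congruence (7) holds with some scalar $\delta'$ in place of $\delta$. A $p$-th power of a group element is congruent to $1$ modulo $I^3$. Hence $z-1\equiv-(a-1)\pmod{I^3}$, and likewise in $kH$. Since $o\ge1$, the ideal in (7) lies in $I_*^3$. Thus $\delta(a_*-1)\equiv\delta'(a_*-1)\pmod{I_*^3}$, and Lemma 1(b) gives $\delta'=\delta$.

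Reducing (7) modulo $J_*$ gives
$$\Phi(\eta)^{p^s}\equiv\delta\eta^{p^s}\mod(\xi^{p^m},\eta^{2p^s})+\mathfrak a_{\Lambda_*}.$$
This ideal lies in $\mathfrak m^{p^s+1}$ by Lemma 1(b). Hence $\Phi(\eta)\equiv\delta\eta\pmod{\mathfrak m^2}$. ∎

**Lemma 5.** *Let $g$ represent $\Phi$ on $P\subseteq\Lambda\cap p^mE$. Suppose that $n<m$ and that $p^n$ divides all elements of $f(P)$ and $f_*(P_*)$. Then $f_*(gv)\equiv\delta f(v)\pmod{p^{n+1}}$ for all $v\in P$.*

*Proof.* The map $g$ also represents $\Phi$ on $p^{-m}P$. Regarded as a map on $R$, the homomorphism $\theta_*$ sends $\mathfrak m\,\mathfrak a_{p^{-m}P_*}$ into $Q_n$. By Lemma 2 and (6),
$$\varphi(a^{f(v)})\equiv\psi\theta[p^{-m}v]=\theta_*\Phi[p^{-m}v]\equiv\theta_*[p^{-m}gv]=a_*^{f_*(gv)}\pmod{Q_n}.$$
Now apply (4). ∎

## 5. Proofs of Theorem 1 and Theorem A

We show that $G\cong H$ if $G$ is degenerate, or $o=1$, or $s=1$. This proves Theorem 1, since $G$ is degenerate when $o=0$.

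In each case we choose $g$ representing $\Phi$ on at least $E$, $L$ and $\Lambda$, and then **align** the frames as follows. The vectors $g(1,0)$ and $g(0,1)$ give a generating pair of $H$. Since $gL=L$, we have $g(0,1)\in p^o\mathbb Z_p\times\mathbb Z_p$, so the second generator centralizes $H'$. Extend this pair to a frame, and use it as the frame of $H$. This replaces $\Phi$ by its composite with $[v]\mapsto[g^{-1}v]$.

After alignment, the identity represents $\Phi$ wherever $g$ did. In particular $\Lambda_*=\Lambda$. If $G$ is not degenerate, Lemma 4 gives $\delta=1$. If $g$ also represented $\Phi$ on $K$, then $f$ and $f_*$ have the same kernel $p^mK$, so $f_*=\lambda f$ for some unit $\lambda$.

**Case 1: $G$ is degenerate.** Apply Lemma 3 to $E,\Lambda,K$. The resulting $g$ also represents $\Phi$ on $L=\Lambda+p^mE$. After alignment, $f_*=\lambda f$.

If $o\ge1$, then $\Lambda$ contains some $v=(p^mi,p^sj)$ with $p\nmid j$. By (3), $f(v)\equiv j\equiv f_*(v)\pmod{p^o}$, so $\lambda\equiv1\pmod{p^o}$. For $o=0$ this condition is empty. Lemma 1(a) applies.

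**Case 2: $G$ is not degenerate and $o=1$.** By Lemma 1(b), $\Lambda\subseteq p^mE$. Each step of the chain
$$p^mE\supset pL\supset p^{m+1}E\supset p^2L\supset\cdots$$
has index $p$. Let $A$ be the last term containing $\Lambda$, and let $B$ be the next term. Then $A=B+\Lambda$.

Apply Lemma 3 to $B,\Lambda,K$. The resulting $g$ represents $\Phi$ on both $A$ and $B$, hence on $E$ and $L$. After alignment, $f_*=\lambda f$ and $\delta=1$. If $f=0$, take $\lambda=1$. Otherwise apply Lemma 5 with $P=\Lambda$ and with $p^n$ generating $f(\Lambda)$. It gives $\lambda\equiv1\pmod p$. Lemma 1(a) applies.

**Case 3: $G$ is not degenerate and $s=1$.** Apply Lemma 3 to $E,L,\Lambda$ and align, so that $\delta=1$. We show that $f_*=f$. Here $w_*$ has order $p$, and we work modulo $Q=Q_{m-1}=(w_*-1)I_*$.

Let $T=k[[\xi^{p^m},\eta^p]]\subseteq R$ be the completed group algebra of $L$. Define an algebra homomorphism
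$$\sigma\colon T\to kZ_*,\qquad[(p^mi,pj)]\mapsto X_*^iz_*^j .$$
Modulo $J_*$, it agrees with the projection $R\to k[H/H']$. The ideal $\mathfrak b=T\cap\mathfrak a_\Lambda$ is the kernel of $T\to k[L/\Lambda]$, so it is generated by the $[v]-1$ with $v\in\Lambda$. Applying (5) in both $T$ and $R$ gives $T\cap\mathfrak m\mathfrak a_\Lambda=(T\cap\mathfrak m)\mathfrak b$. Hence, by (3),
$$\sigma(T\cap\mathfrak m\mathfrak a_\Lambda)\subseteq Q. \tag{8}$$

We next lift $\psi(X)$ and $\psi(z^p)$ to $T$. Write $\Phi(1+\xi)=F(\xi,\eta)$ and put
$$U=\Phi[(p^m,0)]=F(\xi^{p^m},\eta^{p^m})\in T .$$
By Lemma 2 and (2),
$$\psi(X)=F(X_*-1,\ z_*^{p^o}w_*-1),\qquad\sigma(U)=F(X_*-1,\ z_*^{p^o}-1).$$
As $\Phi_E$ is the identity, the coefficient of $\eta$ in $F$ is zero. Thus $\psi(X)\equiv\sigma(U)\pmod Q$.

By (2), there is a unit $V\in T$ with $\sigma(V)\equiv\psi(z)\pmod{(w_*-1)kZ_*}$. Then $\sigma(V^p)=\psi(z^p)$. Also $V\equiv\Phi[(0,p)]\pmod{\mathfrak a_\Lambda}$, so $V^p\equiv\Phi[(0,p^2)]\pmod{\mathfrak m\mathfrak a_\Lambda}$.

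Now let $v\in\Lambda\cap\mathbb Z^2$. By Lemma 1(b), $v=(p^mi,p^2j)$ for some integers $i,j$. By (6),
$$U^iV^{pj}\equiv\Phi[v]\equiv[v]\pmod{\mathfrak m\mathfrak a_\Lambda}.$$
The two outer terms lie in $T$. So (3) and (8) give
$$\varphi(a^{f(v)-pj})\equiv\psi(X^iz^{pj})\equiv\sigma(U^iV^{pj})\equiv\sigma[v]=a_*^{f_*(v)-pj}\pmod Q .$$
By (4) with $n=m-1$, we get $f_*(v)=f(v)$. Such vectors span $\Lambda$, so Lemma 1(a) applies. This proves Theorem 1. ∎

**Proof of Theorem A.** Since $J^{p^n}=(a^{p^n}-1)kG$, the map $\varphi$ induces
$$k[G/(G')^{p^n}]\cong k[H/(H')^{p^n}]$$
for every $n$. We have $s_*=s$, so for $n=s+1$ these groups are $G/\gamma_3(G)^p$ and $H/\gamma_3(H)^p$, and Theorem 1 applies. For $n=3$, the parameters of the quotient satisfy $o+s\le3$. Hence $o\le1$ or $s=1$, and Theorem 1 applies again. ∎

## 6. Supplement: Theorem B of [GR]

This theorem is stated in terms of the classification. In this section we therefore quote [BGR] and [GRS], as [GR] does.

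The classification [BGR] attaches to $G$ a complete invariant
$$\operatorname{inv}(G)=(p,m,n_1,n_2,o_1,o_2,o_1',o_2',u_1,u_2),\qquad p\nmid u_1u_2 .$$
There are generators $b_1,b_2$ whose images form a basis of $G/G'$, with orders $p^{n_1}\ge p^{n_2}$. With $c=[b_2,b_1]$, they satisfy
$$b_i^{p^{n_i}}=c^{u_ip^{m-o_i'}},\qquad c^{b_i}=c^{r_i}.$$
Here $r_1=1+p^{m-o_1}$. If $o_1=0$, then $r_2=1+p^{m-o_2}$. Otherwise $d:=o_1-o_2>0$ and $r_2=r_1^{p^d}$. Thus $o=\max(o_1,o_2)$.

The following can be read off from the conditions on this list, reproduced in [GR, Theorem 2.1].

* **(C1)** $n_1\ge m$. If $n_2<m$, then $u_2\equiv1\pmod p$.
* **(C2)** If $o_1o_2>0$, then $n_1-n_2>d$ and $n_1+o_1'\ge n_2+o_2'$.
* **(C3)** If $u_1\ne1$, then $o_2>0$, $o_1'>0$, and $n_1+o_1'+o_2>n_2+o_2'$.
* **(C4)** If $u_2\ne1$, then $o_1>0$ and $o_2'>0$. Moreover, either $o_2'>o_1'$, or $o_2=0$ and $n_2+o_2'+o_1>n_1+o_1'$.

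By [GRS, Theorem C], $\operatorname{inv}(H)$ agrees with $\operatorname{inv}(G)$ except possibly in its last two entries, which we call $u_1^*,u_2^*$.

**Theorem B** ([GR]). *We have $u_2\equiv u_2^*\pmod p$. We also have $u_1\equiv u_1^*\pmod p$, except possibly when $o_1o_2>0$ and $n_1+o_1'=n_2+o_2'$. In that case the congruence still holds if $n_2+o_2'=2m-o_1$ and $u_2\equiv u_2^*\equiv1\pmod{p^{o_1-o_2+1}}$.*

*Proof.* By Case 1 of Section 5, we may assume that $G$ is not degenerate. In both groups use the frame $(b_2,b_1,c^{-1})$ if $o_1=0$, and the frame $(b_1,b_1^{-p^d}b_2,c)$ otherwise. The generators $b_1,b_2$ correspond to the basis $v_1,v_2$ of $E$ given by $(0,1),(1,0)$ in the first case and by $(1,0),(p^d,1)$ in the second. Thus $\Lambda_*=\Lambda=\langle p^{n_1}v_1,p^{n_2}v_2\rangle$.

Let $g$ represent $\Phi$ on $E,L,\Lambda$, and write $gv_j=g_{1j}v_1+g_{2j}v_2$. By Lemma 4, modulo $p$ we have $g_{11}\equiv\delta$ if $o_1=0$, and $g_{22}\equiv\delta$ if $o_1>0$.

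If $o_1o_2>0$, then $g_{11}\equiv\delta$ as well. To see this, note that $g$ preserves
$$p^{-s}L=\{\alpha v_1+\beta v_2:\ \alpha+p^d\beta\equiv0\bmod p^{o_1}\}.$$
Also $p^{d+1}\mid g_{12}$, by $g\Lambda=\Lambda$ and (C2). Since $0<d<o_1$, applying $g$ to $v_2-p^dv_1$ gives $p^d(g_{22}-g_{11})\equiv0\pmod{p^{d+1}}$.

When proving $u_i\equiv u_i^*$, we may assume the conclusions of (C3) if $i=1$. If $i=2$, we may assume those of (C4), and that $n_2\ge m$. Let $j$ be the other index. Apart from the last assertion of the theorem, the cases are as follows.

| $i$ | case | $h$ | $P=\langle p^{n_i}v_i,\ p^hv_j\rangle$ |
|---|---|---|---|
| 1 | $o_1=0$ | $n_1+o_2$ | $p^{n_1-s}L$ |
| 1 | $o_1o_2>0$ and $n_1+o_1'>n_2+o_2'$ | $n_1$ | $p^{n_1}E$ |
| 2 | $o_2'>o_1'$ | $n_1$ | $\Lambda$ |
| 2 | $o_2'\le o_1'$ and $o_2=0$ | $n_2+o_1$ | $p^{n_2-s}L$ |

In every row, $g$ represents $\Phi$ on $P\subseteq\Lambda\cap p^mE$, and $n_j+o_j'-h<o_i'$. Put $n=m-o_i'<m$. Both $f$ and $f_*$ send $p^hv_j$ to a multiple of $p^{n+1}$. They send $p^{n_i}v_i$ to $\pm u_ip^n$ and $\pm u_i^*p^n$, with the same sign. Lemma 5 gives $g_{ii}u_i^*\equiv\delta u_i\pmod p$, so $u_i^*\equiv u_i\pmod p$.

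For the last assertion we have $n_1+o_1'=n_2+o_2'=m+s$, and $o_2'>d$ by (C2). Put $n=m-d-1$, so that $n\ge s$ and $n+s\ge n_2$. By (1), the derived subgroup of $\langle b_1^{p^d},b_2\rangle$ has order $p^{n+1}$. As in Section 2, the $p^{n+s}$-th power map is a homomorphism on this subgroup. Hence
$$z^{p^n}=b_1^{-p^{m+s-1}}\,b_2^{p^{n+s}}\,a^{-p^n}=a^{-u_1p^{m-1}+(u_2-1)p^n}=a^{-u_1p^{m-1}} .$$
Also $X^{p^n}=w^{p^n}=1$. The corresponding formulas hold in $H$. Raising (7) to the power $p^n$ gives
$$\varphi(a^{-u_1p^{m-1}})\equiv a_*^{-\delta u_1^*p^{m-1}}\pmod{Q_{m-1}},$$
and (4) finishes the proof. ∎

## 7. Supplement: the groups of order $p^{12}$

Among the groups of order at most $p^{12}$, [GR, Proposition 4.2] proves $G\cong H$ unless both groups have invariants of the form
$$(p,4,4,4,0,2,2,2,u,1),\qquad1\le u\le p^2,\quad u\not\equiv0,-1\pmod p. \tag{9}$$
Lemma 2 separates these remaining groups.

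**Proposition 2.** *If $G$ and $H$ have invariants (9), with parameters $u$ and $u_*$, then $u=u_*$.*

*Proof.* Put $q=p^2$ and use the frame $(b_2,b_1,c^{-1})$. Then $\theta(x)=w^{-1}$, $\theta(y)=w^{-u}$ and $z^q=w^{-u-1}$. So $Z=\langle z\rangle$, and $W=\langle w\rangle=Z^q$ has order $q$. Let $\alpha$ be the automorphism of $kW$ given by $w\mapsto w^\nu$, where $\nu=u/(u+1)\in(\mathbb Z/q)^\times$. Thus $\alpha(z^q)=\theta(y)$.

Let $\zeta=F(z)\in kZ$, with $F$ a polynomial. Its image in $k[G/G']$ is $F(y)^q$. Any other $q$-th root $\beta$ of this image differs from $F(y)$ by an element of the ideal $(x^q-1,y^q-1)$, which $\theta$ kills. Hence $\alpha(\zeta^q)=\theta(\beta)$ for every such root. This description and Lemma 2 show that $\psi(kW)=kW_*$ and $\psi\alpha=\alpha_*\psi$.

On $I(W)/I(W)^2$, the map $\alpha$ is multiplication by $\nu$. So $\nu\equiv\nu_*\pmod p$. Write $\nu^{p-1}=1+pj$. Then
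$$\alpha^{p-1}(t)\equiv t+jt^p\pmod{I(W)^{p+1}}$$
holds for $t=w-1$. It therefore holds for every $t\in I(W)$, since the coefficients lie in $\mathbb F_p$. As $(w-1)^p\notin I(W)^{p+1}$, we get $j\equiv j_*\pmod p$. The two congruences give $\nu=\nu_*$, so $u=u_*$. ∎

Together with the cited proposition, this gives $G\cong H$ whenever $|G|\le p^{12}$.
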